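\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title[Quantum vertex representations for $GL_2$]{Quantum vertex representations and the McKay correspondence for finite subgroups of $GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

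\begin{abstract}
Frenkel, Jing and Wang obtained a representation of the quantum toroidal algebra of $ADE$ type from the wreath products of a finite subgroup of $SU_2$. We extend their theorem to every finite subgroup of $GL_2$, and show that the representation is faithful exactly when neither of its two parameters is a root of unity. For an arbitrary finite group we classify the nondegenerate weights whose vertex operators obey Drinfeld's commutation relation, and give a presentation of the algebra that these operators generate.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{FJW} Frenkel, Jing and Wang attached quantum vertex operators to a finite group $\G$ and a self-dual virtual character $\xi$ of $\G\times\mathbb C^\times$, called the weight. The operators are built from induction and restriction between the wreath products $\G_n=\G\wr S_n$. Their main theorem says that for $\G\subset SU_2$, with natural character $\pi$ and weight $q+q^{-1}-\pi$, these operators satisfy the relations of the quantum toroidal algebra \cite{GKV} of the corresponding $ADE$ type. Two questions remain. For which groups and weights is there such a theorem, and do the operators satisfy any further relations?

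The purpose of this paper is to answer both. Let $V$ be a plane, let $\G\subset GL(V)$ be any finite subgroup, and let $T\in GL(V)$ be a diagonalizable element commuting with $\G$, with $\det T\ne1$. The basic example is the scalar $T=q$. We take the Koszul weight
$$\xi=1-V+\La^2V$$
of the pair $(\G,T)$, which in general is not self-dual, even up to a shift of $q$. We define a level one quantum toroidal algebra $U(\G,T)$ by generators and relations. Our main result, Theorem \ref{T:main}, states that the vertex operators give a faithful representation of $U(\G,T)$ if and only if no eigenvalue of $T$ is a root of unity. For $\G\subset SU_2$ with $|\G|>2$ this recovers the theorem of \cite{FJW} and shows that its list of relations is complete.

Outside $SL_2$ the algebra is not the affinization of a Kac--Moody algebra. The central charge becomes a linear character $\La^2V$, which permutes the vertices of the McKay quiver. A current $x_j^+$ may then fail to commute with two different currents $x_i^-$, and some currents are fermionic. The positive half is the shuffle algebra of the McKay quiver of $\G$ acting on the three-dimensional space $V\oplus(\La^2V)^{-1}$.

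The construction applies to an arbitrary finite group. We show that a nondegenerate weight leads to Drinfeld's commutation relation precisely when it has the form $1+\tau-W$, where $\tau$ is a linear character and $W\cong W^*\otimes\tau$ is a representation. For every such weight we give a presentation of the algebra of vertex operators. Among the Koszul weights with scalar $T$, only those of dimension two have this form, so in this sense $GL_2$ is the full range of the theorem of \cite{FJW}.

The formulas for the vertex operators go back to \cite{FJ, Sa, J}, and the interpretation of the weight by a Koszul complex to \cite{W}. A two-parameter version of \cite{FJW}, still for subgroups of $SL_2$, is given in \cite{JZ}. The closest earlier work is that of Bourgine and Jeong \cite{BJ}, who introduced an algebra and a vertex representation for cyclic subgroups of $GL_2$. The shift of vertices by the central charge appears there. We know of no earlier treatment of nonabelian groups outside $SL_2$. Defining the higher relations as the kernel of a shuffle map follows Enriquez \cite{E} and Negu\c t \cite{N1, N2}. For the elliptic Hall algebra, which corresponds to trivial $\G$ and generic $T$, faithfulness of the Fock representation is due to Schiffmann and Vasserot \cite{SV}. Vertex representations were used in \cite{GRW} to prove a PBW theorem for affine Yangians, and the annihilators of integrable highest weight modules of affine Lie algebras were found in \cite{BS}. Our proof of faithfulness rests on the factorization formula for hook Schur functions \cite{BR}.

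The paper is arranged as follows. In Sect.~\ref{S:wreath} we set up wreath products and weights. In Sect.~\ref{S:vertex} we define the vertex operators and prove a linear independence theorem for their ordered products. In Sect.~\ref{S:drinfeld} we classify the weights that give Drinfeld's relation. In Sect.~\ref{S:shuffle} we identify the relations among currents of the same sign. In Sect.~\ref{S:mckay} we define the quantum toroidal algebras and prove the main theorem.

\section{Wreath products and weights}\label{S:wreath}

\subsection{The ring $R_\G$}
We work over an algebraically closed field $\kk$ of characteristic zero. Let $\g_i$, $i\in I$, be the irreducible characters of a finite group $\G$, with $\g_0$ trivial, and put $Q=\bigoplus_i\Z\g_i$. Induction makes the direct sum $R_\G$ of the spaces of class functions on the groups $\G_n$ into a ring. The characteristic map \cite[I, App.~B]{M} identifies it with the polynomial ring in the power sums $p_{i,n}$, $i\in I$, $n\ge1$. We write $p_{i,n}^\perp=n\,\partial/\partial p_{i,n}$.

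\subsection{Weights}
By a representation of $\G\times\Z$ we mean a finite direct sum of the irreducible ones $\g_i\otimes t$, $t\in\kk^\times$. A \emph{weight} is a virtual representation $\xi$ of $\G\times\Z$. In \cite{FJW} the field contains $\mathbb C(q)$ and every $t$ is a power of $q$. We write $\xi\le0$ if $-\xi$ is a representation.

Let $m_{ij}(t)$ be the multiplicity of $\g_j\otimes t$ in $\xi\otimes\g_i$, and put
\begin{gather*}
\xi_{ij}(n)=\sum_tm_{ij}(t)t^n,\qquad \chi_{ij}=\xi_{ij}(0),\\
B_{ij}(z,w)=\prod_t(z-tw)^{m_{ij}(t)},\qquad \theta_{ij}=\prod_t(-t)^{-m_{ij}(t)}.
\end{gather*}
For $\alpha=\sum\alpha_j\g_j\in Q$ set $\chi_i(\alpha)=\sum_j\chi_{ij}\alpha_j$ and $\theta_i(\alpha)=\prod_j\theta_{ij}^{\alpha_j}$.

The matrix $(\xi_{ij}(n))$ describes multiplication by the class function $g\mapsto\xi(g,n)$. We call $\xi$ \emph{nondegenerate} if these matrices are invertible for all $n\ge1$, that is, if $\xi(g,n)\ne0$ for all $g\in\G$ and $n\ge1$.

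Along with $\xi$ we fix a linear character $\tau=\ka\otimes d$ of $\G\times\Z$ with $d\neq1$, and define a permutation of $I$ by $\g_{\ka i}=\ka\otimes\g_i$. The condition $\xi^*\otimes\tau=\xi$ is equivalent to $m_{j,\ka i}(d/t)=m_{ij}(t)$ for all $i,j,t$. It implies
\begin{equation}\label{E:dual}
B_{j,\ka i}(w,z/d)=\theta_{ij}B_{ij}(z,w).
\end{equation}
We say that $\xi$ is of \emph{Drinfeld type} if $\xi=1+\tau-W$ for a representation $W$ with $W^*\otimes\tau\cong W$. Then \eqref{E:dual} holds.

For $\G\subset GL(V)$ and $T$ as in the introduction, let the generator of $\Z$ act on $V$ by $T$. The Koszul weight $1-V+\La^2V$ is of Drinfeld type with $\tau=\La^2V$. Its value at $(g,n)$ is $\det(1-gT^n)$. So it is nondegenerate if and only if no eigenvalue of $T$ is a root of unity.

\subsection{The Heisenberg algebra}
Let $H$ be the algebra with generators $a_i(n)$, $n\ne0$, in which generators with indices of the same sign commute and
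$$[a_i(m),a_j(-n)]=n\delta_{mn}\xi_{ij}(n),\qquad m,n>0.$$
It has a basis of normally ordered monomials. We filter it by giving $a_i(\pm n)$ degree $n$. It acts on $R_\G$ by $a_i(-n)=p_{i,n}$ and $a_i(n)=\sum_j\xi_{ij}(n)p^\perp_{j,n}$.

If $\xi$ is nondegenerate, this action is irreducible. In that case put $b_i(n)=p_{i,n}^\perp$, and let $b_i(-n)$ be the linear combination of the $p_{j,n}$ for which
\begin{equation}\label{E:b}
[b_i(n),a_j(-m)]=[a_j(m),b_i(-n)]=n\delta_{ij}\delta_{mn},\qquad m,n>0.
\end{equation}
On normally ordered monomials $\operatorname{ad}b_i(\pm n)$ acts as $\pm n\,\partial/\partial a_i(\mp n)$.

\section{Quantum vertex operators and their products}\label{S:vertex}

\subsection{Vertex operators}
The Fock space is $\F=R_\G\otimes\kk[Q]=\bigoplus_\alpha\F_\alpha$, where $\F_\alpha=R_\G\otimes e^\alpha$. Let $z^{\chi_i}$ and $\theta_i$ act on $\F_\alpha$ by $z^{\chi_i(\alpha)}$ and $\theta_i(\alpha)$. Put
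\begin{align*}
C_i(z)&=\exp\Bigl(\sum_{n\ge1}\frac{a_i(-n)}nz^n\Bigr)e^{\g_i},\\
A_i(z)&=\exp\Bigl(-\sum_{n\ge1}\frac{a_i(n)}nz^{-n}\Bigr)z^{\chi_i}.
\end{align*}
The two exponentials are the series $H_+(\g_i,z)$ and $E_-(\g_i,z)$ of induction and restriction operators from \cite{FJW}. We define
$$X_i^+(z)=C_i(z)A_i(z),\qquad X_i^-(z)=C_{\ka i}(z/d)^{-1}A_i(z)^{-1}\theta_i^{-1}.$$

The operators $Y^\pm(\g_i,k,z)$ that \cite{FJW} attaches to a self-dual weight $\xi_0$ are the case $\xi=q^{-k}\xi_0$, $\tau=q^{-2k}$, up to a rescaling of $z$ and a nonzero scalar on each $\F_\alpha$. The factor $\theta_i$ takes the place of the usual cocycle.

A normally ordered product has all $C$'s to the left of all $A$'s and $\theta$'s. It does not depend on the order of its factors. From $A_i(z)C_j(w)=B_{ij}(z,w)C_j(w)A_i(z)$ we get
\begin{equation}\label{E:ope}
\begin{aligned}
X_i^\pm(z)X_j^\pm(w)&=B^\pm_{ij}(z,w)\,\no{X_i^\pm(z)X_j^\pm(w)},\\
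X_j^+(w)X_i^-(z)&=B_{j,\ka i}(w,z/d)^{-1}\,\no{X_j^+(w)X_i^-(z)},\\
X_i^-(z)X_j^+(w)&=\theta_{ij}^{-1}B_{ij}(z,w)^{-1}\,\no{X_j^+(w)X_i^-(z)},
\end{aligned}
\end{equation}
where $B^+_{ij}=B_{ij}$ and $B^-_{ij}(z,w)=\theta_{i,\ka j}B_{i,\ka j}(z,w/d)$. Each function is expanded in the region where the variable of the left operator is the larger one. Longer products are obtained by multiplying these factors over all pairs. For nondegenerate $\xi$ and $n>0$, \eqref{E:b} gives
\begin{equation}\label{E:bX}
\begin{aligned}
[b_i(\pm n),X_j^+(z)]&=\delta_{ij}z^{\pm n}X_j^+(z),\\
[b_i(n),X_j^-(w)]&=-\delta_{i,\ka j}(w/d)^nX_j^-(w),\\
[b_i(-n),X_j^-(w)]&=-\delta_{ij}w^{-n}X_j^-(w).
\end{aligned}
\end{equation}

\subsection{Correlation functions}
Let $\beta=\sum\beta_i\g_i$ with $\beta_i\ge0$, and let $n=\sum\beta_i$ be its length. Let $\PP_\beta$ be the direct sum of copies of $\kk[z_1^{\pm1},\dots,z_n^{\pm1}]$ indexed by the words $(j_1,\dots,j_n)$ with $\sum\g_{j_a}=\beta$. We call $j_a$ the colour of $z_a$. Under concatenation $\PP=\bigoplus\PP_\beta$ is the free algebra on $I\times\Z$. Let $\La_\beta$ be the ring of Laurent polynomials in $\beta_i$ variables of each colour $i$, symmetric within each colour. Then $\PP_\beta$ is a finitely generated $\La_\beta$-module.

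For $f$ in the summand of $(j_1,\dots,j_n)$ put
\begin{align*}
X^\pm[f]&=\CT\bigl(f\,X^\pm_{j_1}(z_1)\cdots X^\pm_{j_n}(z_n)\bigr),\\
\varphi^\pm(f)&=\CT\Bigl(f\prod_{a<b}B^\pm_{j_aj_b}(z_a,z_b)\Bigr).
\end{align*}
Here $\CT$ is the constant term, and the expansion is in $|z_1|\gg\dots\gg|z_n|$. Define
$$\K^\pm_\beta=\{u\in\PP_\beta\mid\varphi^\pm(\La_\beta u)=0\}.$$
The matrix coefficients of a normally ordered product lie in $\La_\beta$ and do not depend on the word. Hence $X^\pm[u]=0$ for $u\in\K^\pm_\beta$.

We assign to a homogeneous $f$ the $z$-degree $\deg f+\sum_{a<b}\chi_{j_aj_b}$. Then $\varphi^+$ vanishes outside $z$-degree zero, and $\K^+_\beta$ is graded.

\subsection{Independence of ordered products}
For alphabets $Z$ and $Y$ of sizes $m$ and $n$, let $s_\sigma[Z-Y]$ be the Schur function with $p_k$ replaced by $\sum_{z\in Z}z^k-\sum_{y\in Y}y^k$. The $(m,n)$-hook is the union of the first $m$ rows and the first $n$ columns. We use two facts from \cite{BR} (see also \cite[I.3, Ex.~23]{M}). First, $s_\sigma[Z-Y]=0$ unless $\sigma$ lies in the hook. Second, suppose that $\sigma$ consists of the rectangle with $m$ rows and $n$ columns, a partition $\mu$ attached to its right, and the transpose of a partition $\rho$ attached below it. Then
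\begin{equation}\label{E:hook}
s_\sigma[Z-Y]=(-1)^{|\rho|}s_\mu(Z)s_\rho(Y)\prod_{z\in Z,\,y\in Y}(z-y).
\end{equation}

\begin{theorem}\label{T:indep}
Let $\xi$ be any nondegenerate weight and let $\alpha,\alpha'\in Q$. The map
$$\bigoplus_{\beta^-,\beta^+}(\PP_{\beta^-}/\K^-_{\beta^-})\otimes H\otimes(\PP_{\beta^+}/\K^+_{\beta^+})\longrightarrow\operatorname{Hom}(\F_\alpha,\F_{\alpha'})$$
that sends $y\otimes h\otimes x$ to $X^-[y]\,h\,e^\eta X^+[x]$, where $\eta=\alpha'-\alpha-\beta^++\ka\beta^-$, is injective.
\end{theorem}

\begin{proof}
Denote the variables of $x$ by $z$ and those of $y$ by $w$. On each summand define alphabets $Z_\iota$ and $Y_\iota$, for $\iota\in I\times\{+,-\}$, as follows. The alphabet $Z_{(i,\pm)}$ consists of the $z^{\pm1}$ with $z$ of colour $i$. The alphabet $Y_{(i,+)}$ consists of the $w/d$ with $w$ of colour $\ka^{-1}i$, and $Y_{(i,-)}$ consists of the $w^{-1}$ with $w$ of colour $i$.

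By \eqref{E:bX}, commutation with $b_i(\pm n)$ is induced by the operator
$$D_{\iota,n}=p_n[Z_\iota-Y_\iota]+\partial_{\iota,n},\qquad\iota=(i,\pm),$$
where the first term multiplies the outer factors and $\partial_{\iota,n}=\operatorname{ad}b_i(\pm n)$ acts on $H$. The operators $D_{\iota,n}$ commute and preserve the kernel. For a tuple of partitions $\la=(\la^\iota)$, let $s_\la(D)$ be the product of the $s_{\la^\iota}$ with $p_n$ replaced by $D_{\iota,n}$. With the same convention for the other symbols,
\begin{equation}\label{E:LR}
s_\la(D)=\sum_{\sigma,\nu}c^\la_{\sigma\nu}\,s_\sigma[Z-Y]\,s_\nu(\partial),
\end{equation}
where $c^\la_{\sigma\nu}$ is a product of Littlewood--Richardson coefficients. In a nonzero term, $|\nu^\iota|$ is at least the number of boxes of $\la^\iota$ outside the $(|Z_\iota|,|Y_\iota|)$-hook. Moreover $s_\nu(\partial)$ kills the elements of $H$ of degree less than $|\nu|$.

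Suppose that $u\ne0$ lies in the kernel. Among its nonzero components choose one, $u_0$, whose index $(\beta^-,\beta^+)$ is maximal in the componentwise order. Let $\ell$ be the degree of $u_0$ in $H$. The $s_\nu(\partial)$ with $|\nu|=\ell$ span the constant coefficient differential operators of degree $\ell$. So there is $\nu_0$ with $|\nu_0|=\ell$ such that $u'=s_{\nu_0}(\partial)u_0$ is nonzero. The middle factor of $u'$ is a scalar.

Choose $L$ so large that for every nonzero component of $u$ it exceeds the degree in $H$ plus the number of variables. Let $m_\iota$ and $n_\iota$ be the sizes of the alphabets of $u_0$. Take any partitions $\mu^\iota$ and $\rho^\iota$ with exactly $m_\iota$ and $n_\iota$ parts, all at least $L$, and form $\sigma^\iota$ from them as in \eqref{E:hook}. Let $\la^\iota$ be $\sigma^\iota$ with $\nu_0^\iota$ placed in the corner outside the hook. This is a partition because $L>\ell$.

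By maximality, any other nonzero component of $u$ has $|Z_\iota|<m_\iota$ or $|Y_\iota|<n_\iota$ for some $\iota$. Then row $m_\iota$ or column $n_\iota$ of $\la^\iota$ has more boxes outside the hook of that component than the degree of the component in $H$. Hence $s_\la(D)$ kills it.

On $u_0$, a nonzero term of \eqref{E:LR} has $|\nu^\iota|\ge|\nu_0^\iota|$ for all $\iota$, and $|\nu|\le\ell$. This forces its first index to be the tuple $\sigma$ just constructed. As $\la^\iota/\sigma^\iota$ has the shape $\nu_0^\iota$, it also forces $\nu=\nu_0$ with coefficient $1$. Therefore
$$s_\la(D)u=\pm\Delta\prod_\iota s_{\mu^\iota}(Z_\iota)s_{\rho^\iota}(Y_\iota)\,u',\qquad\Delta=\prod_\iota\prod_{z\in Z_\iota,\,y\in Y_\iota}(z-y).$$
Each variable occurs in one alphabet with exponent $1$ and in another with exponent $-1$. So, as $\mu$ and $\rho$ vary, these products of Schur functions span $\La=\La_{\beta^-}\otimes\La_{\beta^+}$. Thus $\La\Delta u'$ lies in the kernel.

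Now apply the corresponding operators to $1\otimes e^\alpha$ and take the coefficient of $1\otimes e^{\alpha'}$. By \eqref{E:ope},
$$(\varphi^-\otimes\varphi^+)(g\,\Pi\Delta\,u')=0\qquad\text{for all }g\in\La.$$
Here $\Pi$ is a unit of $\La$ times the product of the factors $B_{ij}(w,z)^{-1}$, expanded in $z/w$. The term of $\Pi\Delta$ of lowest $z$-degree is a unit $\varepsilon$ of $\La$.

Let $u''$ be the nonzero component of $u'$ of lowest $z$-degree, and let $g$ be homogeneous in $z$. If $g\varepsilon u''$ has $z$-degree zero, all other terms of $g\Pi\Delta u'$ have positive $z$-degree, and so $(\varphi^-\otimes\varphi^+)(g\varepsilon u'')=0$. For other $g$ this holds by degree. But the functionals $v\mapsto\varphi^\pm(gv)$ separate the points of $\PP_\beta/\K^\pm_\beta$, so their tensor products separate the points of the tensor product. Hence $u''=0$, a contradiction.
\end{proof}

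\begin{remark}\label{R:large}
Nondegeneracy was used only to construct the $b_i(n)$. For an arbitrary weight, replace $R_\G$ by $R_{\G\times\Z/2}=R_\G\otimes R_\G$, with a second set of power sums $p'_{i,n}$, and add $p'^{\perp}_{i,n}$ to $a_i(n)$ for $n>0$. Then \eqref{E:b} holds with $b_i(n)=p^\perp_{i,n}$ and $b_i(-n)=p'_{i,n}$. On the resulting space $\widetilde\F$ the formulas of this section and Theorem \ref{T:indep} hold for every weight.
\end{remark}

\section{Weights of Drinfeld type}\label{S:drinfeld}

\subsection{The commutation relation}
Let $\xi$ be of Drinfeld type. Then $B_{ij}(z,w)^{-1}$ can have poles only at $z=w$, when $j=i$, and at $z=dw$, when $j=\ka i$. These poles are at most simple. Define the Cartan currents
\begin{align*}
\psi_i^-(w)&=c_i^-(w)\,C_i(w)C_{\ka i}(w/d)^{-1}\theta_i^{-1},\\
\psi_{\ka i}^+(w)&=c_i^+(w)\,A_{\ka i}(w)A_i(dw)^{-1}\theta_i^{-1},
\end{align*}
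where the monomials $c_i^\pm(w)$ are given by
$$c_i^-(w)=-\frac{1-w/z}{\theta_{ii}B_{ii}(z,w)}\bigg|_{z=w},\qquad c_i^+(w)=-\frac{1-dw/z}{\theta_{i,\ka i}B_{i,\ka i}(z,w)}\bigg|_{z=dw}.$$

Let $1_\alpha$ be the projection onto $\F_\alpha$. Let $\dot H$ be the algebra spanned by the symbols $he^\eta1_\alpha$ with $h\in H$, $\eta\in(1-\ka)Q$ and $\alpha\in Q$. Here $H$ commutes with $e^\eta$ and $1_\alpha$, the $1_\alpha$ are orthogonal idempotents, $e^\eta e^{\eta'}=e^{\eta+\eta'}$, and $e^\eta1_\alpha=1_{\alpha+\eta}e^\eta$. Each $\psi_i^\pm(w)1_\alpha$ is a Laurent series in $w^{\mp1}$ with coefficients in $\dot H$. As usual $\delta(x)=\sum_{n\in\Z}x^n$.

\begin{proposition}\label{P:comm}
If $\xi$ is of Drinfeld type, then
\begin{equation}\label{E:comm}
[X_j^+(w),X_i^-(z)]=\delta_{j,\ka i}\,\delta(dw/z)\psi_j^+(w)+\delta_{ji}\,\delta(w/z)\psi_j^-(w).
\end{equation}
\end{proposition}

\begin{proof}
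By \eqref{E:dual}, the last two scalar factors in \eqref{E:ope} are the two expansions of $\theta_{ij}^{-1}B_{ij}(z,w)^{-1}$. Their difference is $\delta_{j,\ka i}c_i^+(w)\delta(dw/z)+\delta_{ji}c_i^-(w)\delta(w/z)$. In the normally ordered product the $C$'s cancel at the first point and the $A$'s cancel at the second.
\end{proof}

\subsection{The converse}

\begin{theorem}\label{T:converse}
Let $\xi$ be nondegenerate. Suppose that each commutator $[X_j^+(w),X_i^-(z)]$ is a finite sum $\sum_c\delta(cw/z)\psi_c(w)$, in which every $\psi_c$ commutes either with all creation operators or with all annihilation operators of $H$. Then $\xi$ is of Drinfeld type. This remains true if the $X_i^\pm(z)1_\alpha$ are first multiplied by arbitrary nonzero monomials in $z$.
\end{theorem}

\begin{proof}
On $\F_0$ the commutator is $(\Phi_1-\Phi_2)\,\no{X_j^+(w)X_i^-(z)}$. Up to monomials, $\Phi_1$ and $\Phi_2$ are the expansions of $B_{j,\ka i}(w,z/d)^{-1}$ and $B_{ij}(z,w)^{-1}$, taken in opposite directions. The commutator is killed by $P=\prod_c(z-cw)$. Taking the vacuum coefficient gives $P\Phi_1=P\Phi_2$, so both sides are Laurent polynomials. Thus $\Phi_1$ and $\Phi_2$ are expansions of one rational function, whose poles away from $zw=0$ are simple. Comparing orders at $z=tw$ gives $m_{j,\ka i}(d/t)=m_{ij}(t)\le1$. In particular $\xi^*\otimes\tau=\xi$.

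If $m_{ij}(c)=1$, then $\psi_c(w)$ is a nonzero multiple of $\no{X_j^+(w)X_i^-(cw)}$. By \eqref{E:bX} this commutes with all annihilation operators only if $j=\ka i$ and $c=d$. It commutes with all creation operators only if $j=i$ and $c=1$. Taking $i=0$, we see that only $1$ and $\tau$ can have positive multiplicity in $\xi$, and that these multiplicities are at most one. So $1+\tau-\xi$ is a representation.
\end{proof}

\begin{corollary}\label{C:dim}
Let $V$ be a representation of $\G$, and suppose that $q$ is not a root of unity. A twist of $\sum_k(-1)^k\La^kV\otimes q^k$ by a linear character can be of Drinfeld type only if $\dim V=2$.
\end{corollary}

\begin{proof}
Duality exchanges $1$ and $\tau$, so the positive part of a weight of Drinfeld type has dimension $0$ or $2$. The positive part of the given weight is the sum of the even exterior powers.
\end{proof}

The same argument applies to the weights $[n]-\pi$ of \cite{FJW}, where $[n]$ is the $q$-integer and $\pi$ is irreducible and nontrivial. It shows that $n$ must be $2$.

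\section{Shuffle relations}\label{S:shuffle}

\subsection{The shuffle map}
Fix $\beta_i$ variables of each colour $i$. For $f\in\PP_\beta$ in the summand of $(j_1,\dots,j_n)$ put
$$\Theta^\pm(f)=\operatorname{Sym}\Bigl(f\prod_{a<b}B^\pm_{j_aj_b}(z_a,z_b)\Bigr).$$
Here $\operatorname{Sym}$ is the sum over all colour-preserving ways of substituting the fixed variables for $z_1,\dots,z_n$. The result is regarded as a rational function. The map $\Theta^\pm$ is $\La_\beta$-linear and takes concatenation to the shuffle product. So its kernel $\N^\pm=\bigoplus\N^\pm_\beta$ is a two-sided ideal of $\PP$, and $\PP/\N^\pm$ is the shuffle algebra. The kernel depends only on the ratios
$$g^\pm_{ij}(z,w)=B^\pm_{ij}(z,w)/B^\pm_{ji}(w,z).$$
It contains the quadratic relations obtained by clearing denominators in $x_i(z)x_j(w)=g^\pm_{ij}(z,w)x_j(w)x_i(z)$.

For the Koszul weight of a plane $V$, the zeros and poles of $g^+$ are described by $\xi-\xi^*=(1-\tau^{-1})\xi$. This is the Koszul character of $V\oplus(\La^2V)^{-1}$.

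\begin{lemma}\label{L:KN}
For every weight, $\K^\pm_\beta\subset\N^\pm_\beta$.
\end{lemma}

\begin{proof}
Choose $0\ne g_0\in\La_\beta$ that clears the denominators of $\prod_{a<b}B^\pm_{j_aj_b}$ for all words. For $u\in\K^\pm_\beta$ and $g\in\La_\beta$ we have
$$\CT\bigl(gg_0\Theta^\pm(u)\bigr)=\varphi^\pm(gg_0u)\prod_i\beta_i!=0.$$
Since $g_0\Theta^\pm(u)$ lies in $\La_\beta$, it is zero.
\end{proof}

\begin{lemma}\label{L:der}
Let $\xi$ be of Drinfeld type, $\ep=\pm$, and $u\in\N^\ep_\beta$. On each $\F_\alpha$, the commutator of $X^\ep[u]$ with a coefficient of $X_i^{-\ep}$ is a finite sum of operators $hX^\ep[u']$, with $h\in\dot H$ and $u'\in\N^\ep$ of smaller length.
\end{lemma}

\begin{proof}
Expand the commutator by the Leibniz rule and \eqref{E:comm}. In each term one current $X_j^\ep(z_a)$ is replaced by $\psi^+$ or $\psi^-$, and $z_a$ is set equal to a multiple $t$ of the variable of $X_i^{-\ep}$. The colour $j$ and this multiple depend only on $\ep$, $i$ and the sign of $\psi$.

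The current $\psi^\pm$ is a monomial times the normally ordered product of $X_j^\ep(t)$ and $X_i^{-\ep}$. By \eqref{E:dual}, the contraction of $X_k^\ep(z)$ with the second factor is the same rational function in either order. Hence
$$X_k^\ep(z)\,\psi^\pm=g^\ep_{kj}(z,t)\,\psi^\pm X_k^\ep(z),$$
with $g^\ep_{kj}$ expanded in $t^{\mp1}$. Moving $\psi^\pm$ to the left, we write the commutator as $\psi^+X^\ep[r^+(u)]+\psi^-X^\ep[r^-(u)]$, where
$$r^\pm(f)=\sum_{a:\,j_a=j}f|_{z_a=t}\prod_{b<a}g^\ep_{j_bj}(z_b,t).$$
Both $\psi^\pm$ and $r^\pm(u)$ are Laurent series in $t^{\mp1}$, so the coefficients of their product are finite sums.

Set one of the fixed variables of colour $j$ equal to $t$, and sort the terms of $\Theta^\ep(u)$ by the position of that variable. This shows that $\Theta^\ep(r^\pm(u))$ is an expansion of $\Theta^\ep(u)/\prod B^\ep_{jk}(t,z)$, where the product runs over the remaining variables $z$, with their colours $k$. So the coefficients of $r^\pm(u)$ lie in $\N^\ep$.
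\end{proof}

\subsection{Positive weights}
We call $\xi$ \emph{positive} if there is no nonzero representation $M$ of $\G\times\Z$ with $\xi\otimes M\le0$.

\begin{proposition}\label{P:KN}
If $\xi$ is positive and of Drinfeld type, then $\K^\pm=\N^\pm$.
\end{proposition}

\begin{proof}
We show $\N^\ep_\beta\subset\K^\ep_\beta$ by induction on the length of $\beta$, the case $\beta=0$ being trivial. Let $u\in\N^\ep_\beta$. By Lemma \ref{L:der} and the induction hypothesis, $X^\ep[u]$ commutes with every $X_i^{-\ep}(t)$. The vacuum coefficient of this commutator on $\F_0$ gives
$$\varphi^\ep\bigl((\rho_i^0-\rho_i^\infty)u\bigr)=0.$$
Here $\rho_i^0$ and $\rho_i^\infty$ are the expansions at $t=0$ and $t=\infty$ of
$$\rho_i=\prod_aB_{ij_a}(t,z_a)^{-1}\quad(\ep=+),\qquad\rho_i=\prod_aB_{j_ai}(z_a,t)^{-1}\quad(\ep=-).$$
Let $\mathfrak a\subset\La_\beta$ be the ideal generated by the coefficients of all the $\rho_i^0-\rho_i^\infty$. As $\N^\ep_\beta$ is a $\La_\beta$-module, $\varphi^\ep(\mathfrak a\N^\ep_\beta)=0$. It remains to prove that $\mathfrak a=\La_\beta$.

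Otherwise $\mathfrak a$ has a zero, given by values $z_a\in\kk^\times$. For these values no $\rho_i$ has a pole in $\kk^\times$. Put $M=\bigoplus_a\g_{j_a}\otimes z_a^{-1}$. The order of the pole of $\rho_i$ at $t$ is the multiplicity in $\xi\otimes M$ of $\g_{\ka i}\otimes(d/t)$ if $\ep=+$, and of $\g_i\otimes t^{-1}$ if $\ep=-$. Thus $\xi\otimes M\le0$, contrary to positivity.
\end{proof}

\begin{lemma}\label{L:pos}
Every nondegenerate weight of dimension zero is positive. So is $1+\ka\otimes q^2-\pi\otimes q$, for any representation $\pi$ of $\G$ and any $q$ that is not a root of unity.
\end{lemma}

\begin{proof}
In the first case $\xi\otimes M\le0$ forces $\xi\otimes M=0$. Then the character of $M$ vanishes at $(1,n)$ for all $n\ge1$, so $M=0$. In the second case, a nonzero $M$ has a constituent $\g_i\otimes t$ such that no $\g_j\otimes(t/q)$ occurs in $M$. This constituent has positive multiplicity in $\xi\otimes M$.
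\end{proof}

\begin{remark}\label{R:ex}
Positivity cannot be dropped from Proposition \ref{P:KN}. Take $\G=\Z/2$, $q$ transcendental, $\tau=q^2$ and $W=\g_1\otimes(1\oplus q\oplus q\oplus q^2)$. The resulting weight is nondegenerate. With $P(z,w)=(z-q^2w)(z-qw)^2$, the coefficients of $P(z,w)x_0(z)x_1(w)+P(w,z)x_1(w)x_0(z)$ lie in $\N^+$. This series acts by the nonzero operator $z^{-1}\delta(w/z)\,\no{X_0^+(z)X_1^+(w)}$.
\end{remark}

\subsection{Cubic relations}
The functions $B^+_{ij}$ for $\ka=1$ and $\xi=1+q^2-\pi\otimes q$ make sense with any finite graph in place of the McKay graph of $\pi$. Negu\c t, Sala and Schiffmann \cite[Sect.~5]{NSS} proved that for any graph without loops and complex $0<|q|<1$ the ideal $\N^+$ is generated by elements of length two and three. Their parameters are our $q^2$ and $t_e=q$. Their structure functions have the same ratios as ours up to signs, which a rescaling of the words removes. We reduce the general case to theirs.

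\begin{proposition}\label{P:cubic}
Let $\xi=1+\ka\otimes q^2-\pi\otimes q$, where $\pi^*\otimes\ka\cong\pi$ and $q$ is not a root of unity. Then $\N^\pm$ is generated by elements of length two and three.
\end{proposition}

\begin{proof}
By \eqref{E:dual}, $B^-_{ij}(z,w)$ is a constant multiple of $B^+_{ji}(w,z)$. After reversing and rescaling words it suffices to treat $\N^+$. Let $\N'$ be the ideal generated by its elements of length at most three.

The equality $\N'_\beta=\N^+_\beta$ can be tested after completion at each maximal ideal of $\La_\beta$. Such an ideal is a multiset of points $v=(i,t)\in I\times\kk^\times$. The completion of $\PP_\beta$ is a sum of copies of $\kk[[y_1,\dots,y_n]]$, one for each ordering $(v_1,\dots,v_n)$ of the multiset, with $z_a=t_ae^{y_a}$. Near $v=(i,t)$ and $v'=(j,t')$ we have
$$B_{ij}=u_{vv'}(y,y')(y-y')^{m(v,v')},\qquad m(v,v')=m_{ij}(t/t'),$$
with $u_{vv'}$ a unit. Multiply each summand by $\prod_{a<b}u_{v_av_b}(y_a,y_b)$. This identifies the completed $\N^+$ with the kernel obtained when all $u_{vv'}$ equal $1$. It does the same for $\N'$, because the factors that join a block of consecutive positions to the other positions are symmetric in the block. The resulting problem is defined over $\mathbb Q$ and depends only on the integers $m(v,v')$.

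Let $\pi_{ij}$ be the multiplicity of $\g_j$ in $\pi\otimes\g_i$. Consider the graph on $I\times\{0,1\}$ with $\pi_{ij}$ edges between $(i,0)$ and $(j,1)$, with parameter $1/2$. Within a coset $t_0q^\Z$, send the point $(i,t_0q^{-n})$ to the vertex $(\ka^{-\lfloor n/2\rfloor}i,\ n\bmod2)$ with coordinate $2^n$. Send different cosets to different cosets of $2^\Z$ in the same way. Since $\pi_{\ka i,\ka j}=\pi_{ij}=\pi_{j,\ka i}$, this map is injective and preserves $m(v,v')$. The equality therefore follows from \cite{NSS}.
\end{proof}

\section{Quantum toroidal algebras and the McKay correspondence}\label{S:mckay}

\subsection{Generators and relations}
Let $\xi$ be of Drinfeld type. Let $\widetilde U$ be the algebra generated by $\dot H$ and the coefficients of currents $x_i^\pm(z)1_\alpha$, subject to the following relations, in which $n>0$ and $\eta\in(1-\ka)Q$:
\begin{gather*}
x_j^+(z)1_\alpha=1_{\alpha+\g_j}x_j^+(z),\qquad x_j^-(z)1_\alpha=1_{\alpha-\g_{\ka j}}x_j^-(z),\\
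[a_i(n),x_j^+(z)]=\xi_{ij}(n)z^nx_j^+(z),\\
[a_i(n),x_j^-(z)]=-\xi_{i,\ka j}(n)(z/d)^nx_j^-(z),\\
[a_i(-n),x_j^\pm(z)]=\pm\xi_{ji}(n)z^{-n}x_j^\pm(z),\\
x_j^+(z)e^\eta=z^{\chi_j(\eta)}e^\eta x_j^+(z),\qquad x_j^-(z)e^\eta=z^{-\chi_j(\eta)}\theta_j(\eta)^{-1}e^\eta x_j^-(z),\\
[x_j^+(w),x_i^-(z)]=\delta_{j,\ka i}\,\delta(dw/z)\psi_j^+(w)+\delta_{ji}\,\delta(w/z)\psi_j^-(w).
\end{gather*}
Define $x^\pm[u]$ in the same way as $X^\pm[u]$. Let $U(\xi)$ be the quotient of $\widetilde U$ by the relations $x^\pm[u]1_\alpha=0$ for $u\in\N^\pm$. For the Koszul weight of a pair $(\G,T)$ in $GL_2$ we write $U(\G,T)$, and call it the \emph{quantum toroidal algebra of $(\G,T)$ at level one}. Idempotents are needed because the leading power of $w$ in $\psi_j^+(w)1_\alpha$ depends on $\alpha$ when $\ka\neq1$.

\begin{theorem}\label{T:general}
Let $\G$ be a finite group and $\xi$ a nondegenerate weight of Drinfeld type. The assignment $x_i^\pm(z)\mapsto X_i^\pm(z)$ makes $\F$ an irreducible $\widetilde U$-module. Its annihilator is generated by the $x^\pm[u]1_\alpha$ with $u\in\K^\pm$. If $\xi$ is positive, then $\F$ is a faithful $U(\xi)$-module, and multiplication gives an isomorphism of vector spaces
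$$(\PP/\N^-)\otimes\dot H\otimes(\PP/\N^+)\cong U(\xi).$$
\end{theorem}

\begin{proof}
The last relation of $\widetilde U$ holds by Proposition \ref{P:comm}, and the others are immediate from the definition of $X_i^\pm$. Each $\F_\alpha$ is irreducible under $H$. The $X_i^\pm$ map it nontrivially to $\F_{\alpha+\g_i}$ and $\F_{\alpha-\g_{\ka i}}$. So $\F$ is irreducible.

Let $U'$ be the quotient of $\widetilde U$ by the $x^\pm[u]1_\alpha$ with $u\in\K^\pm$. It acts on $\F$. The relations allow us to move the $x^-$ to the left and the $x^+$ to the right, so multiplication maps $(\PP/\K^-)\otimes\dot H\otimes(\PP/\K^+)$ onto $U'$. By Theorem \ref{T:indep} the composite map to $\operatorname{End}\F$ is injective. Hence the first map is bijective and $U'$ acts faithfully. If $\xi$ is positive, $U'=U(\xi)$ by Proposition \ref{P:KN}.
\end{proof}

\subsection{The correspondence for $GL_2$}

\begin{theorem}\label{T:main}
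Let $\G$ be any finite subgroup of $GL_2(\kk)$. Let $T\in GL_2(\kk)$ be a diagonalizable element commuting with $\G$, with $\det T\ne1$. The assignment
$$x_i^\pm(z)\longmapsto X_i^\pm(z),\qquad i\in I,$$
together with the action of $\dot H$, defines a faithful representation of $U(\G,T)$ on $\F$ if and only if no eigenvalue of $T$ is a root of unity. In that case the representation is irreducible. If in addition $T$ is scalar, the relations $\N^\pm$ are generated by quadratic and cubic ones.
\end{theorem}

\begin{proof}
If no eigenvalue is a root of unity, the Koszul weight is nondegenerate. It has dimension zero, so it is positive by Lemma \ref{L:pos}. Apply Theorem \ref{T:general} and Proposition \ref{P:cubic}.

Otherwise some matrix $(\xi_{ij}(n))$ is singular, and a nonzero combination of the $a_i(n)$ acts on $\F$ by zero. It suffices to show that $\dot H$ embeds in $U(\G,T)$. By Remark \ref{R:large}, the second paragraph of the preceding proof applies to $\widetilde\F$. So $U'$ acts faithfully on $\widetilde\F$ and is isomorphic to $(\PP/\K^-)\otimes\dot H\otimes(\PP/\K^+)$. Lemma \ref{L:der} holds on $\widetilde\F$ with the same proof, and hence in $U'$. Since $\N^\pm$ is an ideal of $\PP$ consisting of $\La_\beta$-modules, it follows that the products with an outer factor in $\N^-$ or $\N^+$ span an ideal of $U'$. This ideal meets $\dot H$ in zero. By Lemma \ref{L:KN} the quotient is $U(\G,T)$.
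\end{proof}

The same conclusion holds in all dimensions once the Koszul weight is replaced by a three-term one.

\begin{corollary}
Let $\G$ be any finite group, $\ka$ a linear character, and $\pi$ a representation with $\pi^*\otimes\ka\cong\pi$. Let $q$ be transcendental and $\xi=1+\ka\otimes q^2-\pi\otimes q$. Then $\F$ is a faithful irreducible $U(\xi)$-module, and the relations $\N^\pm$ are generated by quadratic and cubic ones.
\end{corollary}

\begin{proof}
The numbers $1+\ka(g)q^{2n}-\pi(g)q^n$ are nonzero, so $\xi$ is nondegenerate. Apply Lemma \ref{L:pos}, Theorem \ref{T:general} and Proposition \ref{P:cubic}.
\end{proof}

\begin{remark}
Let $\G\subset SU_2$ with $|\G|>2$, and let $q$ not be a root of unity. The choices $T=q^{\mp1}$ give the two families $k=\pm1$ of \cite{FJW}. For Cartan matrices with off-diagonal entries $0$ and $-1$, Negu\c t \cite{N1} proved that the kernel of the shuffle map is generated by Drinfeld's quadratic and Serre relations. So the rescaling that turns $X^\pm$ into $Y^\pm$ turns $U(\G,T)$ into the idempotent form of the usual quantum toroidal algebra at level one, with weights in $Q$. Theorem \ref{T:main} thus contains the main theorem of \cite{FJW}, and adds that no further relation holds, even on a single $\F_\alpha$. The two-parameter weight of \cite{FJW} for a cyclic group corresponds to $T=\operatorname{diag}(pq^{-1},p^{-1}q^{-1})$.
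\end{remark}

\begin{remark}
The smallest nonabelian example is the reflection group $S_3$, with $\g_1=\ka$ the sign character and $\g_2=V$. For $T=q$ we have
\begin{gather*}
B_{00}=B_{11}=z-w,\qquad B_{01}=B_{10}=z-q^2w,\\
B_{02}=B_{12}=B_{20}=B_{21}=\frac1{z-qw},\qquad B_{22}=\frac{(z-w)(z-q^2w)}{z-qw}.
\end{gather*}
The coefficients of $x_0^+(z)$ anticommute with each other. The commutator of $x_0^+$ with $x_0^-$ gives $\psi_0^-$, while its commutator with $x_1^-$ gives $\psi_0^+$.
\end{remark}

Two questions are left open. For a degenerate weight, the argument above presents the algebra of vertex operators on $\widetilde\F$, but we have not determined the annihilator of the subspace $\F$. Also, we do not know whether positivity is necessary for $\K^\pm=\N^\pm$ among nondegenerate weights of Drinfeld type. Remark \ref{R:ex} shows only that some condition is needed.

\end{document}
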